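\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\II}{\mathbb I}
\newcommand{\JJ}{\mathbb J}
\newcommand{\CC}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
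\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\begin{document}

\title[Rees measures of graded families]{Rees measures of graded families of ideals and the Minkowski problem in local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a measure on a compact space of semivaluations to every graded family of $\fm_R$-primary ideals in an excellent normal local ring $(R,\fm_R)$. This measure determines the saturation of the family, and integration against it gives the lower semicontinuous regularization of the degree function. Our main result is a converse: every measure satisfying a Dini-type bound comes from a unique saturated filtration, whose degree function is exactly the integral. The Dini condition is optimal. In particular, every positive combination of $\fm_R$-valuations is the degree function of a unique divisorial filtration. We also identify the metric completion of the space of saturated filtrations with a space of measures. The results hold in all dimensions $d\gs2$ and in all characteristics.
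\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm_R,\Bbbk)$ be an excellent normal local ring of dimension $d\gs2$. The \emph{degree function} of an $\fm_R$-primary ideal $I$ sends $0\ne x\in R$ to the multiplicity $d_I(x)=e(I(R/xR))$. Rees \cite{Re} proved that
\begin{equation}\label{eq:Rees}
d_I(x)=\sum_{i=1}^r d_i(I)v_i(x),
\end{equation}
where the $v_i$ are the Rees valuations of $I$ and the $d_i(I)$ are positive. In this paper we find the form that this theorem takes for an arbitrary graded family $\II=\{I_n\}_{n\gs0}$ of $\fm_R$-primary ideals, and we prove a converse.

Cutkosky and Monta\~no identified the coefficients in \eqref{eq:Rees} with intersection numbers in \cite{CM1}. In \cite{CM2} they began the study of the degree function of $\II$,
$$d_\II(x)=\lim_{n\to\infty}\frac{d_{I_n}(x)}{n^{d-1}}.$$
They showed that one cannot pass to the limit in \eqref{eq:Rees} term by term \cite[Example 4.1]{CM2}, and asked when the individual coefficients converge \cite[Question 1.3]{CM2}. They obtained a formula of the shape \eqref{eq:Rees} for $\mathbb Q$-divisorial filtrations in dimension two with finitely many Rees valuations in total \cite[Corollary 4.3]{CM2}.

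In general $d_\II$ is not a positive combination of $\fm_R$-valuations, even an infinite one (Example \ref{ex:branch}). The sum has to be replaced by an integral. Let $\cV$ be the compact space of semivaluations $v\colon R\to[0,\infty]$ with $v(\fm_R)=1$. Formula \eqref{eq:Rees} says that $d_I(x)=\int v(x)\dd\mu_I$ for a finitely supported measure $\mu_I$ on $\cV$. The lower semicontinuous regularization of $d_\II$ in the $\fm_R$-adic topology is
$$d^*_\II(x)=\lim_{N\to\infty}\inf\{d_\II(y)\mid 0\neq y\in x+\fm_R^N\}.$$

\begin{headthm}[Theorem \ref{thm:integral}]\label{A}
Let $\II$ be a graded family of $\fm_R$-primary ideals. The measures $n^{1-d}\mu_{I_n}$ converge weakly to a measure $\mu_\II$ on $\cV$, and for every $0\ne x\in R$ we have
$$d^*_\II(x)=\int_\cV v(x)\dd\mu_\II(v).$$
\end{headthm}

We call $\mu_\II$ the \emph{Rees measure} of $\II$. The regularization cannot be omitted (Example \ref{ex:defect}). The consequences for the question of Cutkosky and Monta\~no are given in Corollary \ref{cor:question}.

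In dimension two, Rees and Sharp \cite{RS} proved that the degree function of an ideal determines its integral closure. For graded families, integral closure is replaced by the saturation $\widetilde\II$ of Blum, Liu and Qi \cite{BLQ}, recalled in \S\ref{sub:families}.

\begin{headthm}[Theorem \ref{thm:unique}]\label{B}
For graded families $\II,\JJ$ of $\fm_R$-primary ideals, the conditions $d^*_\II=d^*_\JJ$, $\mu_\II=\mu_\JJ$ and $\widetilde\II=\widetilde\JJ$ are equivalent. Moreover, $\mu_\II\ls\mu_\JJ$ implies $\widetilde\JJ\subset\widetilde\II$.
\end{headthm}

These theorems lead to the main question of the paper: which measures are Rees measures? For a monomial ideal, the $d_i(I)$ are normalized areas of the bounded facets of the Newton polyhedron. So this is a version, for local rings, of Minkowski's problem of finding a convex body with prescribed surface area measure.

For $E\subset\cV$, let $\vol(E)$ be the multiplicity of the filtration whose $n$th member is $\{x\in R\mid v(x)\gs n\text{ for all }v\in E\}$. When $E$ is a single valuation, this is the volume defined in \cite{ELS}.

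\begin{headthm}[Theorem \ref{thm:main}]\label{C}
Let $\mu$ be a finite Radon measure on $\cV$.
\begin{enumerate}
\item If $\mu$ is the Rees measure of a graded family, then there is a constant $C$ such that $\mu(E)\ls C\vol(E)$ for all closed $E\subset\cV$.
\item Conversely, suppose that
$$\mu(E)\ls\vol(E)\,\omega(\vol(E))^{d-1}\quad\text{for all closed }E\subset\cV,$$
where $\omega\gs0$ is nondecreasing and $\int_0^1\omega(t)\dd t/t<\infty$. Then $\mu$ is the Rees measure of a unique saturated filtration $\II$, and
$$d_\II(x)=\int_\cV v(x)\dd\mu(v)\quad\text{for all }0\ne x\in R.$$
\end{enumerate}
\end{headthm}

Part (2) is optimal: for every nondecreasing $\omega$ whose integral diverges, it fails in $\CC[[x_1,\dots,x_d]]$ (Example \ref{ex:sharp}). Finitely supported measures give the following converse to Rees's theorem.

\begin{headcor}[Corollary \ref{cor:support}]\label{D}
Let $v_1,\dots,v_r$ be $\fm_R$-valuations and $a_1,\dots,a_r$ be positive real numbers. There is a unique saturated filtration $\II$ with
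$$d_\II(x)=\sum_{i=1}^ra_iv_i(x)\quad\text{for all }0\neq x\in R.$$
It is divisorial: $I_n=\{x\mid v_i(x)\gs n\lambda_i\text{ for all }i\}$ for some real numbers $\lambda_i$.
\end{headcor}

Ideals do not suffice here, even up to a scalar. Indeed, there are two-dimensional complete normal domains in which no $\fm_R$-primary ideal has a single Rees valuation \cite{C1}.

The next criterion involves only elements of $R$ and their $\fm_R$-adic order. It is an averaged form of Izumi's inequality.

\begin{headcor}[Corollary \ref{cor:Lp}]\label{E}
Consider the condition that $\int v(x)^p\dd\mu\ls C\ord(x)^p$ for some $C$ and all $0\ne x\in R$. Every Rees measure satisfies it with $p=1$. If $\mu$ satisfies it with some $p>d-1$, then $x\mapsto\int v(x)\dd\mu$ is the degree function of a unique saturated filtration.
\end{headcor}

We do not obtain one condition that is both necessary and sufficient for $\mu$ to come from a graded family. We do obtain one after completing with respect to Qi's metric $2e(\II\cap\JJ)-e(\II)-e(\JJ)$ from \cite{Qi}.

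\begin{headthm}[Theorem \ref{thm:completion}]\label{F}
The map $\II\mapsto\mu_\II$ extends to a bijection from the completion of the space of saturated filtrations onto the set of finite Radon measures $\mu$ such that $\int v(J)\dd\mu\ls C\,e(J)^{1/d}$ for some $C$ and all $\fm_R$-primary ideals $J$.
\end{headthm}

We now describe the relation to earlier work. At a smooth complex point, $\mu_\II$ is a Monge--Amp\`ere measure in the sense of Boucksom, Favre and Jonsson \cite{BFJ1}. At a smooth point of a surface the equation $\mu_\II=\mu$ is linear, and its potential theory is in \cite{FJ}. For monomial data it is the Minkowski problem for coconvex sets studied by Schneider \cite{Sc}. A torus-invariant theory on affine cones is developed in \cite{WuY}.

On projective varieties, the non-Archimedean Monge--Amp\`ere equation was solved in \cite{BFJ2,BJ1}. Corollary \ref{D} and Theorem \ref{F} are local counterparts of results of Boucksom and Jonsson \cite{BJ1,BJ2}. The global solutions use the envelope property, which was first proved with resolution of singularities and multiplier ideals, and was recently extended to singular varieties \cite{WuL,FHX}. Our proofs use none of these tools.

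The variational approach goes back to Alexandrov; see also \cite{BBGZ,BFJ2}. Differentiating a volume by restricting to a hypersurface is an idea from \cite{LM}. The hypotheses of Theorem \ref{C}(2) and Corollary \ref{E} are modeled on those of Ko\l odziej \cite{Ko} and Guedj--Lu \cite{GL} for the complex equation.

Our argument has three steps. Colon ideals by a generic element show that the Rees measure is the derivative of the multiplicity. The identity $\ell(R/I\cap J)+\ell(R/(I+J))=\ell(R/I)+\ell(R/J)$ then forces every minimizing sequence to be Cauchy. Finally, an iteration in the style of De Giorgi, carried out on ideals, makes a minimizing sequence monotone, so that it defines a graded family.

\section{Preliminaries}

Throughout, $(R,\fm,\Bbbk)$ is an excellent normal local ring of dimension $d\gs2$, with completion $\hat R$ and $\fm$-adic order function $\ord$. We count the unit ideal as $\fm$-primary, of multiplicity zero. We write $t_+=\max\{t,0\}$.

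\subsection{Semivaluations}

A \emph{semivaluation} is a map $v\colon R\to[0,\infty]$ with $v(0)=\infty$, $v(1)=0$, $v(xy)=v(x)+v(y)$ and $v(x+y)\gs\min\{v(x),v(y)\}$. For an ideal $\fa$ we write $\vp_\fa(v)=v(\fa)=\min_{x\in\fa}v(x)$. The set $\cV$ of semivaluations with $v(\fm)=1$ is closed in $[0,\infty]^R$, hence compact. Since $\min\{v(x),N\}$ depends only on $x$ modulo $\fm^N$, each $v\in\cV$ extends to $\hat R$.

An \emph{$\fm$-valuation} is a discrete valuation of the fraction field of $R$, centered at $\fm$, whose residue field has transcendence degree $d-1$ over $\Bbbk$. After rescaling, these form a subset $\Div(\fm)$ of $\cV$. As $\hat R$ is a domain, the Izumi--Rees theorem \cite{ReIz} gives, for each $v\in\Div(\fm)$, a constant $C$ with
\begin{equation}\label{eq:Izumi}
v(x)\ls C\ord(x)\quad\text{for all }x\in R.
\end{equation}

Let $\cH$ be the set of continuous functions $\vp_J/m$ on $\cV$, where $J$ is $\fm$-primary and $m$ is a positive integer. We have
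$$\vp_{IJ}=\vp_I+\vp_J,\qquad\vp_{I+J}=\min\{\vp_I,\vp_J\},\qquad\vp_{xR+\fm^N}(v)=\min\{v(x),N\}.$$
Thus $\cH$ is closed under sums and minima, contains the nonnegative rational constants, and separates points. By the lattice form of the Stone--Weierstrass theorem, $\cH-\cH$ is dense in $C(\cV)$.

By a \emph{measure} we mean a finite positive Radon measure on $\cV$. A measure is determined by the integrals of the functions in $\cH$, and a sequence of measures converges weakly as soon as these integrals converge.

\subsection{Multiplicities of ideals}

Let $I_1,\dots,I_{d-1}$ be $\fm$-primary ideals. Let $Y\to\operatorname{Spec}(R)$ be a projective birational morphism such that $Y$ is normal and $\fm\cO_Y$ and the $I_i\cO_Y$ are invertible. Set
$$\mu_{I_1,\dots,I_{d-1}}=\sum_Fv_F(\fm)\,(I_1\cO_Y\cdots I_{d-1}\cO_Y\cdot F)\,\delta_{v_F/v_F(\fm)},$$
where $F$ runs over the prime divisors in the closed fiber. This is a finitely supported measure on $\Div(\fm)$, independent of $Y$ by the projection formula. We write $\mu_I$ when all $I_i$ equal $I$. The intersection formulas for mixed multiplicities and degree functions \cite[Theorem 5.2, Corollary C]{CM1} (see also \cite[Theorem 1.1]{CM2}) read
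\begin{equation}\label{eq:mixed}
e(I_1,\dots,I_{d-1},J)=\int v(J)\dd\mu_{I_1,\dots,I_{d-1}},\qquad d_I(x)=\int v(x)\dd\mu_I.
\end{equation}
By symmetry, a mixed multiplicity depends only on the functions $\vp_{I_i}$ and $\vp_J$, and it is additive and nondecreasing in each of them. So $e(\psi_1,\dots,\psi_d)$, $\mu_{\psi_1,\dots,\psi_{d-1}}$ and $\mu_\psi$ are defined for functions in $\cH$ by homogeneity. An exponent $[i]$ means that an argument is repeated $i$ times, and $e(\psi)=e(\psi^{[d]})$. The inequalities of Teissier and Rees--Sharp \cite[\S17.7]{HS} give
\begin{equation}\label{eq:Teissier}
e(\vp^{[d-i]},\psi^{[i]})^d\ls e(\vp)^{d-i}e(\psi)^i.
\end{equation}

\subsection{Graded families and their measures}\label{sub:families}

A \emph{graded family} is a sequence $\II=\{I_n\}_{n\gs0}$ of $\fm$-primary ideals with $I_0=R$ and $I_mI_n\subset I_{m+n}$. It is a \emph{filtration} if it is decreasing. We use the following theorem of Cutkosky (\cite[Theorem 6.5]{C2}, \cite[Theorem 1.1]{C3}). For a graded family in an analytically unramified local ring $S$ of dimension $s\gs1$, both limits below exist and
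\begin{equation}\label{eq:volmult}
e(\II):=\lim_{n\to\infty}\frac{e(I_n)}{n^s}=\lim_{n\to\infty}\frac{s!\,\ell(S/I_n)}{n^s}.
\end{equation}
This applies to every reduced excellent local ring of positive dimension.

Let $\cG$ be the set of pointwise limits of decreasing sequences in $\cH$. Its elements are bounded, nonnegative and upper semicontinuous, and it is closed under sums and minima. For a graded family $\II$, the function $\vp_\II=\inf_n\vp_{I_n}/n$ is the decreasing limit of $\vp_{I_{k!}}/k!$, so it lies in $\cG$. For $\vp_1,\dots,\vp_d\in\cG$ define
$$e(\vp_1,\dots,\vp_d)=\inf\{e(\psi_1,\dots,\psi_d)\mid\psi_i\in\cH,\ \psi_i\gs\vp_i\}.$$
These are the mixed multiplicities of graded families of \cite{CSS,CRM,C4}. We include a proof of the properties that we need.

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item On $\cG$, the mixed multiplicity is symmetric, is additive and nondecreasing in each variable, and satisfies \eqref{eq:Teissier}. It can be computed as a limit along any decreasing sequences in $\cH$ converging to its arguments.
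\item For $\vp\in\cG$ there is a unique measure $\mu_\vp$ with $\int\psi\dd\mu_\vp=e(\vp^{[d-1]},\psi)$ for all $\psi\in\cG$.
\item For a graded family $\II$ we have $e(\vp_\II)=e(\II)$, and $n^{1-d}\mu_{I_n}$ converges weakly to $\mu_\II:=\mu_{\vp_\II}$.
\item The number $e(\vp_1,\dots,\vp_d)$ and the measure $\mu_\vp$ depend only on the restrictions of the functions to $\Div(\fm)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a sequence $\psi_j\gs\vp$ in $\cH$ \emph{approximates} $\vp$ if, whenever $\vp\ls\psi\in\cH$ and $\ep>0$, we have $\psi_j\ls\psi+\ep$ for $j\gg0$. By monotonicity and additivity on $\cH$, mixed multiplicities of approximating sequences converge to $e(\vp_1,\dots,\vp_d)$. A sequence decreasing to $\vp$ approximates it, by compactness of $\cV$. This gives (1).

If $\psi_j$ approximates $\vp$, then $\int\psi\dd\mu_{\psi_j}\to e(\vp^{[d-1]},\psi)$ for $\psi\in\cH$. So $\mu_{\psi_j}$ has a weak limit $\mu_\vp$. The formula in (2) passes from $\cH$ to $\cG$ by monotone convergence.

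For fixed $m$, write $n=am+b$ with $0\ls b<m$. The inclusion $I_m^aI_1^b\subset I_n$ gives
\begin{equation}\label{eq:Fekete}
\vp_{I_n}/n\ls\vp_{I_m}/m+C_m/n
\end{equation}
for some integer $C_m$. Taking $m=k!$, we see that $\vp_{I_n}/n$ approximates $\vp_\II$. This proves (3).

For $\psi_2,\dots,\psi_d\in\cH$, the number $e(\vp_1,\psi_2,\dots,\psi_d)=\int\vp_1\dd\mu_{\psi_2,\dots,\psi_d}$ depends only on $\vp_1|_{\Div(\fm)}$. Taking the infimum over $\psi_i\gs\vp_i$ and using symmetry gives (4).
\end{proof}

The \emph{saturation} $\widetilde\II$ of $\II$ is the filtration
$$\widetilde I_n=\{x\in R\mid v(x)\gs n\vp_\II(v)\text{ for all }v\in\Div(\fm)\},$$
and $\II$ is \emph{saturated} if $\II=\widetilde\II$. We have $\II\subset\widetilde\II$, and $\vp_{\widetilde\II}=\vp_\II$ on $\Div(\fm)$. Hence $\widetilde\II$ is saturated, and it has the same multiplicity and Rees measure as $\II$.

\subsection{Filtrations defined by functions}

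For a function $g\colon\cV\to[-\infty,\infty)$ that is bounded above, set
$$I(g)=\{x\in R\mid v(x)\gs g(v)\text{ for all }v\in\cV\},\qquad\II(g)=\{I(ng)\}_{n\gs0},\qquad Pg=\vp_{\II(g)}.$$
Clearly $Pg\gs g$. If $\vp_J/m\gs g$, then $J\subset I(mg)$ and so $Pg\ls\vp_J/m$. Thus $Pg$ is the least element of $\cG$ above $g$.

We extend the multiplicity by putting $e(g)=e(Pg)=e(\II(g))$. It is nondecreasing in $g$, and $e(g)=e(g_+)$. We have $e(tg)=t^de(g)$ for rational $t>0$, hence for real $t>0$ by monotonicity. Since $\vol(E)=e(\one_E)$, it follows that
\begin{equation}\label{eq:Cheb}
g\gs t>0\text{ on }E\quad\Longrightarrow\quad t^d\vol(E)\ls e(g).
\end{equation}
By \eqref{eq:Izumi}, $\vol(v):=\vol(\{v\})$ is positive for $v\in\Div(\fm)$.

We have $I(\max\{g,h\})=I(g)\cap I(h)$ and $I(\min\{g,h\})\supset I(g)+I(h)$. Taking colengths and using \eqref{eq:volmult}, we obtain
\begin{equation}\label{eq:submod}
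e(\max\{g,h\})+e(\min\{g,h\})\ls e(g)+e(h).
\end{equation}
For $\vp,\psi\in\cG$ put
$$\rho(\vp,\psi)=2e(\max\{\vp,\psi\})-e(\vp)-e(\psi)\gs|e(\vp)-e(\psi)|.$$
This is a pseudometric by \eqref{eq:volmult}, because $\ell((I+J)/(I\cap J))$ is a metric on $\fm$-primary ideals. A saturated filtration $\II$ equals $\II(\vp_\II)$, so on saturated filtrations $\rho$ is the metric of \cite{Qi}. For any graded family, $\rho(\vp_\II,\vp_{\widetilde\II})=e(\II)-e(\widetilde\II)=0$.

\section{Degree functions as integrals}

In this section $\II$ is a graded family and $\mu_n=n^{1-d}\mu_{I_n}$. It is useful to evaluate degree functions on ideals as well as on elements.

\begin{lemma}\label{lem:degree}
For a nonzero ideal $\fa$, the limit $d_\II(\fa)=\lim_n\int v(\fa)\dd\mu_n$ exists and equals the infimum of the sequence. In particular $d_\II(x)=d_\II(xR)$. Moreover:
\begin{enumerate}
\item If $\JJ\subset\II$, then $d_\II(\fa)\ls d_\JJ(\fa)$.
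\item We have $\int v(\fa)\dd\mu_\II\ls d_\II(\fa)$, with equality if $\fa$ is $\fm$-primary.
\item If equality holds in {\rm(2)} for $\sqrt\fa$, then it holds for $\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\psi\in\cH$, the finite number $\int v(\fa)\dd\mu_\psi=\sup_Ne(\psi^{[d-1]},\vp_{\fa+\fm^N})$ is nondecreasing in $\psi$. Replacing $\psi$ by $\psi+t$ gives a polynomial in $t\in\mathbb Q_{\gs0}$. With \eqref{eq:Fekete}, this proves the first assertion and (1).

By weak convergence,
$$d_\II(\fa)-\int\min\{v(\fa),N\}\dd\mu_\II=\lim_{n\to\infty}\int(v(\fa)-N)_+\dd\mu_n.$$
Letting $N\to\infty$ gives (2), and shows that equality holds exactly when the right side tends to zero. If $(\sqrt\fa)^k\subset\fa$, then $(v(\fa)-kN)_+\ls k(v(\sqrt\fa)-N)_+$. This gives (3).
\end{proof}

The next lemma supplies elements that are nearly general with respect to a given measure, even if $\Bbbk$ is finite.

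\begin{lemma}\label{lem:random}
Let $\nu$ be a measure, $x\in R$, and $J$ an $\fm$-primary ideal. There is a nonzero $y\in x+J\hat R$ such that
$$\int v(y)\dd\nu\ls\int v(xR+J)\dd\nu+\nu(\{v\mid v(x)\gs v(J)\}).$$
If $\nu$ has finite support, we can take $y\in x+J$.
\end{lemma}

\begin{proof}
We may assume $\nu\ne0$. Write $J=(x_1,\dots,x_s)$ and $\fm=(z_1,\dots,z_r)$. Consider the random element
$$y=x+\sum_{i,l}\sum_{k\gs0}\ep_{ilk}\,x_iz_l^k,$$
where the $\ep_{ilk}$ are independent and uniformly distributed in $\{0,1\}$.

Fix $v\in\cV$. If $v(x)<v(J)$, then $v(y)=v(x)$. Otherwise choose $i,l$ with $v(x_i)=v(J)$ and $v(z_l)=1$, and fix all the coefficients except the sequence $(\ep_{ilk})_k$. If two such sequences first differ at the index $k$, the difference of the resulting elements has value exactly $v(J)+k$. So all sequences with $v(y)>v(J)+k$ agree at the indices $0,\dots,k$, and this event has probability at most $2^{-k-1}$. Hence the expectation of $v(y)$ is at most $v(J)+1$.

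The function $\min\{v(y),N\}$ is continuous in $v$ and depends on finitely many coefficients. So Tonelli's theorem applies, and some $y$ satisfies the inequality. It is nonzero because the integral is finite. If $\nu$ has finite support, a long enough truncation of the series has the same values on the support.
\end{proof}

\begin{theorem}\label{thm:integral}
Let $\II$ be a graded family. The measures $n^{1-d}\mu_{I_n}$ converge weakly to $\mu_\II$, and
\begin{equation}\label{eq:integral}
d^*_\II(x)=\int v(x)\dd\mu_\II\quad\text{for all }0\neq x\in R.
\end{equation}
For every $\fm$-primary ideal $J$ we have
\begin{equation}\label{eq:recover}
\int v(J)\dd\mu_\II=\inf\{d^*_\II(y)/m\mid m\gs1,\ 0\neq y\in J^m\}.
\end{equation}
If $R$ is complete, then $\mu_\II$ is the only measure satisfying \eqref{eq:integral}.
\end{theorem}

\begin{proof}
The convergence is Lemma \ref{lem:G}(3). Put $f_N(v)=\min\{v(x),N\}$, and let $D_N$ be the infimum of $d_\II$ on the nonzero elements of $x+\fm^N$. These elements $y$ satisfy $v(y)\gs f_N(v)$, so $D_N\gs\int f_N\dd\mu_\II$ by Lemma \ref{lem:degree}(2). For each $n$, Lemma \ref{lem:random} with $\nu=\mu_n$ and $J=\fm^N$ gives such a $y$ with
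$$d_\II(y)\ls\int v(y)\dd\mu_n\ls\Big(1+\frac1N\Big)\int f_N\dd\mu_n.$$
Thus $D_N\ls(1+1/N)\int f_N\dd\mu_\II$. Letting $N\to\infty$ proves \eqref{eq:integral}.

The inequality $\ls$ in \eqref{eq:recover} follows from \eqref{eq:integral}. For the other one, Lemma \ref{lem:random} with $x=0$ gives $0\ne y\in J^m$ with
$$d^*_\II(y)\ls d_\II(y)\ls m\int v(J)\dd\mu_n+\mu_n(\cV).$$
Divide by $m$, and let $m\to\infty$ and then $n\to\infty$.

If $R$ is complete, the same lemma shows that every measure $\nu$ satisfies
$$\int v(J)\dd\nu=\inf\Big\{\frac1m\int v(y)\dd\nu\ \Big|\ m\gs1,\ 0\ne y\in J^m\Big\}.$$
This gives uniqueness.
\end{proof}

Up to a factor that depends only on $v$, the sequence in \cite[Question 1.3]{CM2} is $\mu_n(\{v\})$.

\begin{corollary}\label{cor:question}
For $v\in\Div(\fm)$ we have $\limsup_n\mu_n(\{v\})\ls\mu_\II(\{v\})$. In particular, the limit exists and is zero for all but countably many $v$. If some neighborhood of $v$ contains no other Rees valuation of any $I_n$, then the limit exists and equals $\mu_\II(\{v\})$.
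\end{corollary}

\begin{proof}
Let $f\colon\cV\to[0,1]$ be continuous with $f(v)=1$. Then $\mu_n(\{v\})\ls\int f\dd\mu_n$, with equality if $f$ is supported in a neighborhood as in the last assertion. Let $n\to\infty$ and take the infimum over $f$.
\end{proof}

Thus, when there are finitely many Rees valuations in total, the limits assumed to exist in \cite[Corollary 3.8]{CM2} always exist. The next example shows what can go wrong in general.

\begin{example}\label{ex:defect}
In $R=\CC[[a,b]]$ there exist:
\begin{enumerate}
\item a filtration for which $\mu_n(\{\ord\})$ does not converge;
\item a saturated filtration with $d^*_\II(b)<d_\II(b)$.
\end{enumerate}
\end{example}

\begin{proof}
(1) For $n\gs1$, let $I_n=\fm^{n+1}$ if $n$ is even and $I_n=\overline{(a^{n+1},b^{n+2})}$ if $n$ is odd. This is a filtration, since $\fm^{n+2}\subset I_n\subset\fm^{n+1}$. The mass $\mu_n(\{\ord\})$ is $(n+1)/n$ for even $n$ and $0$ for odd $n$.

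(2) For $j\gs1$, let $v_j$ be the monomial valuation with weights $(1,2^{j+2})$ in the coordinates $(a,b-a^j)$. The filtration $I_n=\{x\mid v_j(x)\gs n\text{ for all }j\}$ is saturated. Since $v_j(b)=j$, we have $I_n(R/bR)=(a^n)$, so $d_\II(b)=1$. For every $k\gs1$ the element
$$b^{\lceil n/k\rceil}\prod_{j<k}(b-a^j)^{\lceil n/2^{j+2}\rceil}$$
lies in $I_n$. Computing its order modulo $b+a^N$ gives
$$d_\II(b+a^N)\ls\frac Nk+\sum_{j\gs1}\frac j{2^{j+2}}=\frac Nk+\frac12.$$
Letting $k\to\infty$ and then $N\to\infty$ gives $d^*_\II(b)\ls1/2$.
\end{proof}

\section{The variational problem for multiplicities}

\subsection{Variation of the multiplicity}

The next proposition is the main algebraic input for the rest of the paper.

\begin{proposition}\label{prop:key}
Let $g$ be a bounded function on $\cV$.
\begin{enumerate}
\item Let $\fa$ be a nonzero proper ideal that is either $\fm$-primary or radical, and let $\JJ=\II(g-\vp_\fa)$. Then $d_\JJ(\fa)\ls\frac1d\big(e(g)-e(\JJ)\big)$.
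\item For $\psi\in\cH$ we have $\int\psi\dd\mu_{P(g-\psi)}\ls\frac1d\big(e(g)-e(g-\psi)\big)$.
\item If $\psi\in\cH$ and $\psi\ls g$, then $e(g-\psi)\ls e(g)-e(\psi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\fa=(x_1,\dots,x_s)$ and set
$$R'=R[T_1,\dots,T_s]_{\fm R[T]},\qquad\xi=x_1T_1+\dots+x_sT_s,\qquad S=R'/\xi R'.$$
The ring $R'$ is excellent, normal and local of dimension $d$. Extension to $R'$ preserves colengths and mixed multiplicities.

We claim that $S$ is reduced. Otherwise, as $R'$ is normal, $\xi\in\fq^2R'_\fq$ for some prime $\fq$ of height one. Applying the derivations $\partial/\partial T_i$ gives $\fa\subset\fp:=\fq\cap R$. So $\fq=\fp R'$, and $\fp$ has height one. The order of $\xi$ along $\fq$ is then the least order of the $x_i$ along $\fp$. Hence $\fa\subset\fp^{(2)}$, which contradicts the hypothesis on $\fa$. This proves the claim, so \eqref{eq:volmult} holds in $S$.

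For $f\in R[T]$ and $v\in\cV$, let $v(f)$ be the least value of a coefficient of $f$. Gauss's lemma gives $v(\xi f)=v(\fa)+v(f)$. For any function $h$ that is bounded above, $f\in I(h)R[T]$ if and only if $v(f)\gs h(v)$ for all $v$. Therefore $I(h)R':\xi^k=I(h-k\vp_\fa)R'$, and so
\begin{equation}\label{eq:colon}
\ell(R/I(h))-\ell(R/I(h-k\vp_\fa))=\ell\big(R'/(I(h)R'+\xi^kR')\big).
\end{equation}
Apply this with $k=1$ to $h=ng-j\vp_\fa$ for $0\ls j<n$. Each of these ideals $I(h)$ is contained in $J_n$. Summing, we get
$$\ell(R/I(ng))-\ell(R/J_n)\gs n\,\ell(S/J_nS).$$
By \eqref{eq:volmult} in $R$ and in $S$, this gives
$$\frac1d\big(e(g)-e(\JJ)\big)\gs\lim_{n\to\infty}\frac{e(J_nS)}{n^{d-1}}.$$
Since $\xi\in(\fa+\fm^N)R'$, the formulas \eqref{eq:mixed} in $R'$ show that $e(J_nS)\gs e(J_n^{[d-1]},\fa+\fm^N)$ for every $N$. Hence $e(J_nS)\gs\int v(\fa)\dd\mu_{J_n}$, and (1) follows.

In (2) and (3) we may assume, by homogeneity, that $\psi=\vp_\fa$ for a proper $\fm$-primary ideal $\fa$. Then (2) follows from (1) and Lemma \ref{lem:degree}(2). For (3), apply \eqref{eq:colon} with $h=ng$ and $k=n$. Since $I(ng)R'+\xi^nR'\subset I(n\psi)R'$, the right side is at least $\ell(R/I(n\psi))$. Now use \eqref{eq:volmult}.
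\end{proof}

\begin{proposition}\label{prop:diff}
Let $\vp\in\cG$, and let $f=\alpha-\beta$ with $\alpha,\beta\in\cH$. For rational $0<t\ls1$ we have
$$\frac1d\big(e(\vp+tf)-e(\vp)\big)\ls t\int f\dd\mu_\vp+Ct^2,$$
where $C$ depends only on $d$ and an upper bound for $e(\vp)$, $e(\alpha)$ and $e(\beta)$.
\end{proposition}

\begin{proof}
Put $\eta=P(\vp+tf)$. Then $\eta\ls\vp+\alpha$ and $\vp\ls\eta+t\beta$. By \eqref{eq:Teissier}, the mixed multiplicities of the pairs $(\vp,\alpha)$ and $(\eta,\beta)$ are bounded in terms of the stated data. Expanding gives
$$\frac1d\big(e(\vp+t\alpha)-e(\vp)\big)\ls t\int\alpha\dd\mu_\vp+C_1t^2$$
and
$$\int\beta\dd\mu_\vp\ls e((\eta+t\beta)^{[d-1]},\beta)\ls\int\beta\dd\mu_\eta+C_2t.$$
Proposition \ref{prop:key}(2), with $g=\vp+t\alpha$ and $\psi=t\beta$, gives
$$\frac1d\big(e(\vp+tf)-e(\vp+t\alpha)\big)\ls-t\int\beta\dd\mu_\eta.$$
Combining the three inequalities proves the proposition.
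\end{proof}

\subsection{Minimizing sequences}

For a measure $\mu$, put
$$\|\mu\|=\sup_{0\neq\psi\in\cH}e(\psi)^{-1/d}\int\psi\dd\mu.$$
If this is finite, then every bounded Borel function $g$ satisfies
\begin{equation}\label{eq:norm}
\int g\dd\mu\ls\int Pg\dd\mu\ls\|\mu\|\,e(g)^{1/d}.
\end{equation}
For $\vp\in\cG$, \eqref{eq:Teissier} and the equality $\int\vp\dd\mu_\vp=e(\vp)$ give
\begin{equation}\label{eq:normphi}
\|\mu_\vp\|=e(\vp)^{(d-1)/d}.
\end{equation}

\begin{lemma}\label{lem:L1}
If $\|\mu\|<\infty$ and $\vp,\psi\in\cG$, then $\int|\vp-\psi|\dd\mu\ls2\|\mu\|\,\rho(\vp,\psi)^{1/d}$. In particular, convergence for $\rho$ implies convergence at every $v$ with $\vol(v)>0$.
\end{lemma}

\begin{proof}
Decreasing approximations converge both pointwise and for $\rho$, so we may assume $\vp,\psi\in\cH$. By Proposition \ref{prop:key}(3),
$$e((\vp-\psi)_+)\ls e(\max\{\vp,\psi\})-e(\psi)\ls\rho(\vp,\psi).$$
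Apply \eqref{eq:norm}, and then exchange $\vp$ and $\psi$. For the last assertion, $\|\delta_v\|\ls\vol(v)^{-1/d}$ by \eqref{eq:Cheb}.
\end{proof}

When $\|\mu\|<\infty$, define for bounded Borel functions $g$
$$\Delta_\mu(g)=\frac1de(g)-\int g\dd\mu+\frac{d-1}d\|\mu\|^{d/(d-1)}.$$
A sequence $\vp_j$ in $\cG$ is \emph{minimizing} for $\mu$ if $\Delta_\mu(\vp_j)\to0$.

\begin{proposition}\label{prop:min}
Suppose that $\|\mu\|<\infty$.
\begin{enumerate}
\item We have $\Delta_\mu\gs0$, and $\cH$ contains a minimizing sequence. Along any minimizing sequence, $e(\vp_j)\to\|\mu\|^{d/(d-1)}$.
\item For every $\ep>0$ there is $\eta>0$ such that $\rho(\vp,\psi)\ls\ep$ whenever $\vp,\psi\in\cG$ and $\Delta_\mu(\vp),\Delta_\mu(\psi)\ls\eta$.
\item If $\vp_j$ is minimizing, then $\mu_{\vp_j}\to\mu$ weakly.
\item For $\vp\in\cG$, we have $\Delta_\mu(\vp)=0$ if and only if $\mu_\vp=\mu$.
\end{enumerate}
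\end{proposition}

\begin{proof}
Put $a=\|\mu\|^{1/(d-1)}$ and $r=e(g)^{1/d}$. By \eqref{eq:norm},
\begin{equation}\label{eq:coercive}
\Delta_\mu(g)\gs\frac{r^d}d-a^{d-1}r+\frac{d-1}da^d=\int_a^r(s^{d-1}-a^{d-1})\dd s\gs\frac{|r-a|^d}d.
\end{equation}
To make $\Delta_\mu(\psi)$ small, choose $\psi\in\cH$ that nearly attains $\|\mu\|$, and multiply it by a rational number so that $e(\psi)^{1/d}$ is close to $a$. This proves (1).

By \eqref{eq:submod} we have
$$\Delta_\mu(\max\{\vp,\psi\})+\Delta_\mu(\min\{\vp,\psi\})\ls\Delta_\mu(\vp)+\Delta_\mu(\psi).$$
So in (2) we have $\Delta_\mu(\max\{\vp,\psi\})\ls2\eta$. By \eqref{eq:coercive}, the multiplicities of $\vp$, $\psi$ and $\max\{\vp,\psi\}$ all tend to $a^d$ as $\eta\to0$. This proves (2).

For $f\in\cH$, Proposition \ref{prop:diff} and the inequalities $\Delta_\mu(\vp\pm tf)\gs0$ give
\begin{equation}\label{eq:EL}
\Big|\int f\dd\mu_\vp-\int f\dd\mu\Big|\ls\frac{\Delta_\mu(\vp)}t+Ct
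\end{equation}
for rational $0<t\ls1$. Here $C$ depends only on $d$, $f$ and a bound for $e(\vp)$. This proves (3) and one implication of (4). The other implication follows from \eqref{eq:normphi}.
\end{proof}

\subsection{Uniqueness and the completion}

\begin{theorem}\label{thm:unique}
Let $\II,\JJ$ be graded families. If $\mu_\II\ls\mu_\JJ$, then $\vp_\II\ls\vp_\JJ$ on $\Div(\fm)$, so that $\widetilde\JJ\subset\widetilde\II$. The conditions $d^*_\II=d^*_\JJ$, $\mu_\II=\mu_\JJ$ and $\widetilde\II=\widetilde\JJ$ are equivalent. In particular, they hold if $d_\II=d_\JJ$.
\end{theorem}

\begin{proof}
Write $\vp=\vp_\II$, $\psi=\vp_\JJ$, $\mu=\mu_\II$ and $\nu=\mu_\JJ$. Then $\Delta_\mu(\vp)=\Delta_\nu(\psi)=0$. If $\mu\ls\nu$, then \eqref{eq:submod} gives
$$\Delta_\mu(\min\{\vp,\psi\})+\Delta_\nu(\max\{\vp,\psi\})\ls\int(\vp-\psi)_+\dd\mu-\int(\vp-\psi)_+\dd\nu\ls0.$$
So $\Delta_\mu(\min\{\vp,\psi\})=0$. By Proposition \ref{prop:min}(2) and Lemma \ref{lem:L1}, $\min\{\vp,\psi\}=\vp$ on $\Div(\fm)$. This proves the first assertion.

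It follows that $\mu_\II=\mu_\JJ$ implies $\widetilde\II=\widetilde\JJ$. The converse is Lemma \ref{lem:G}(4). Finally, $d^*_\II$ and $\mu_\II$ determine each other by \eqref{eq:integral} and \eqref{eq:recover}.
\end{proof}

\begin{theorem}\label{thm:completion}
The Rees measures of a $\rho$-Cauchy sequence of saturated filtrations converge weakly. Taking the limit defines a bijection from the completion of the space of saturated filtrations onto the set of measures $\mu$ with $\|\mu\|<\infty$.
\end{theorem}

\begin{proof}
Every element of $\cG$ is at distance zero from a saturated filtration, so we may work with $\cG$. If $\|\mu\|<\infty$, Lemma \ref{lem:L1} gives
\begin{equation}\label{eq:Deltacont}
|\Delta_\mu(\vp)-\Delta_\mu(\psi)|\ls\rho(\vp,\psi)+2\|\mu\|\,\rho(\vp,\psi)^{1/d}.
\end{equation}
By this and Proposition \ref{prop:min}, the minimizing sequences for $\mu$ form exactly one equivalence class of Cauchy sequences, and their measures converge to $\mu$.

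It remains to show that every Cauchy sequence $\psi_j$ is minimizing for some measure. Since $\cH$ is dense, we may assume $\psi_j\in\cH$. Put $\nu_k=\mu_{\psi_k}$. The numbers $e(\psi_k)$ converge, and so do the $\|\nu_k\|$. Since $\Delta_{\nu_k}(\psi_k)=0$, \eqref{eq:Deltacont} shows that $\Delta_{\nu_k}(\psi_j)\to0$ as $j,k\to\infty$. By \eqref{eq:EL}, the sequence $\int f\dd\nu_k$ is Cauchy for each $f\in\cH$. So $\nu_k$ has a weak limit $\mu$, and $\|\mu\|\ls\lim_k\|\nu_k\|$. Therefore $\Delta_\mu(\psi_j)\ls\lim_k\Delta_{\nu_k}(\psi_j)$, which tends to zero as $j\to\infty$.
\end{proof}

\section{When is a measure the Rees measure of a graded family?}

For a nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$, consider the condition
\begin{equation}\label{eq:dom}
\mu(E)\ls\vol(E)\,\omega(\vol(E))^{d-1}\quad\text{for all closed }E\subset\cV.
\end{equation}
We call $\mu$ a \emph{Dini measure} if \eqref{eq:dom} holds for some $\omega$ with $\int_0^1\omega(t)\dd t/t<\infty$.

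\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every graded family $\II$ there is a constant $C$ such that $\mu_\II(E)\ls C\vol(E)$ for all closed $E\subset\cV$.
\item Every Dini measure $\mu$ is the Rees measure of a unique saturated filtration $\II$, and $d_\II(x)=\int v(x)\dd\mu$ for all $0\ne x\in R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose $M>0$ with $\vp_\II\ls M$, and let $g=\max\{\vp_\II,2M\one_E\}$. Since $\Delta_{\mu_\II}(g)\gs0=\Delta_{\mu_\II}(\vp_\II)$, we obtain from \eqref{eq:submod} that
$$M\mu_\II(E)\ls\int(g-\vp_\II)\dd\mu_\II\ls\frac1d\big(e(g)-e(\vp_\II)\big)\ls\frac{(2M)^d}d\vol(E).$$

(2) Uniqueness follows from Theorem \ref{thm:unique}. Existence and the formula are Propositions \ref{prop:exist} and \ref{prop:exact} below.
\end{proof}

In the next three statements $\mu$ is a Dini measure and $\Delta=\Delta_\mu$. We first check that $\|\mu\|<\infty$. Since $\vol(E)\ls e(\fm)$, we have $\mu(E)\ls B\vol(E)$ for a constant $B$. For $\psi\in\cH$, \eqref{eq:Cheb} then gives
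$$\int\psi\dd\mu=\int_0^\infty\mu(\{\psi\gs t\})\dd t\ls B\int_0^\infty\min\{e(\fm),e(\psi)t^{-d}\}\dd t=B'e(\psi)^{1/d},$$
with $B'$ independent of $\psi$.

The following lemma trades a bound on average for a uniform bound, without increasing $\Delta$.

\begin{lemma}\label{lem:trunc}
For every $\ep>0$ there is $\delta(\ep)>0$ with the following property. If $\vp,\psi\in\cH$ and $\int(\vp-\psi)_+\dd\mu\ls\delta(\ep)$, then there is $\chi\in\cH$ with
$$\chi\ls\psi+\ep\qquad\text{and}\qquad\Delta(\chi)\ls\Delta(\vp).$$
\end{lemma}

\begin{proof}
We may assume that $\ep$ is rational. For $\sigma>0$ put $\sigma_k=2^{-k}\sigma$. The sum
$$\sum_{k\gs0}\omega(\sigma_k)\ls\frac1{\log2}\int_0^{2\sigma}\frac{\omega(t)}t\dd t$$
tends to zero with $\sigma$. So we can fix $\sigma$ and rational numbers $t_k\gs\sigma_k+16\,\omega(\sigma_k)$ with $\sum_kt_k\ls\ep$. Set $\delta(\ep)=\sigma^{d+1}/d$, $s_0=0$ and $s_{k+1}=s_k+t_k$.

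For rational $s\gs0$, let $\vp_s=\min\{\vp,\psi+s\}\in\cH$ and $u(s)=\int(\vp-\vp_s)\dd\mu$. Then
\begin{equation}\label{eq:gain}
\Delta(\vp_s)-\Delta(\vp)=u(s)-\frac1d\big(e(\vp)-e(\vp_s)\big).
\end{equation}
If this is nonpositive for some $s=s_k$, take $\chi=\vp_{s_k}$. Assume that it is positive for every $s_k$. We show by induction that
\begin{equation}\label{eq:DeGiorgi}
u(s_k)\ls\sigma_k^{d+1}/d.
\end{equation}
The case $k=0$ is the hypothesis. Suppose that \eqref{eq:DeGiorgi} holds for $k$. By Proposition \ref{prop:key}(3) and our assumption,
$$e(\vp-\vp_{s_k})\ls e(\vp)-e(\vp_{s_k})\ls\sigma_k^{d+1}.$$
For $r\gs t_k$, consider the closed set $E_r=\{\vp-\vp_{s_k}\gs r\}$. By \eqref{eq:Cheb}, $\vol(E_r)\ls\sigma_k^{d+1}r^{-d}\ls\sigma_k$. Now \eqref{eq:dom} gives
$$u(s_{k+1})=\int_{t_k}^\infty\mu(E_r)\dd r\ls\frac{\sigma_k^{d+1}}{d-1}\Big(\frac{\omega(\sigma_k)}{t_k}\Big)^{d-1}\ls\frac{2\cdot16^{1-d}}d\,\sigma_k^{d+1}\ls\frac{\sigma_{k+1}^{d+1}}d,$$
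where the last two steps use $d\gs2$. This proves \eqref{eq:DeGiorgi}.

Since $u$ is nonincreasing, $u(\ep)=0$. By \eqref{eq:gain} we can take $\chi=\vp_\ep$.
\end{proof}

\begin{proposition}\label{prop:exist}
There is a saturated filtration $\II$ with $\mu_\II=\mu$. Moreover, for $\psi\in\cH$ and $\ep>0$,
\begin{equation}\label{eq:stable}
\int(\vp_\II-\psi)_+\dd\mu<\delta(\ep)\quad\Longrightarrow\quad\vp_\II\ls\psi+\ep\text{ on }\Div(\fm).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:min}(2) and Lemma \ref{lem:L1}, there are positive numbers $\eta_j$ decreasing to zero such that $\Delta(\vp),\Delta(\psi)\ls\eta_j$ implies $\int|\vp-\psi|\dd\mu\ls\delta(2^{-j})$.

We construct $\psi_j\in\cH$ with $\Delta(\psi_j)\ls\eta_j$ and $\psi_{j+1}\ls\psi_j+2^{-j}$. Choose $\psi_1$ by Proposition \ref{prop:min}(1). Given $\psi_j$, choose $\theta\in\cH$ with $\Delta(\theta)\ls\eta_{j+1}$. Lemma \ref{lem:trunc}, applied to $\theta$ and $\psi_j$ with $\ep=2^{-j}$, produces $\psi_{j+1}$.

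The sequence $\psi_j+2^{1-j}$ decreases to some $\vp\in\cG$. It is still minimizing, by \eqref{eq:Teissier} and the boundedness of $e(\psi_j)$. Hence $\Delta(\vp)=0$, and $\mu_\vp=\mu$ by Proposition \ref{prop:min}(4). Let $\II$ be the saturation of $\II(\vp)$.

To prove \eqref{eq:stable}, take $\vp_j\in\cH$ decreasing to $\vp_\II$. This sequence is minimizing. For large $j$, Lemma \ref{lem:trunc} applies to $\vp_j$ and $\psi$, and gives a minimizing sequence $\chi_j\ls\psi+\ep$. By Proposition \ref{prop:min}(2) and Lemma \ref{lem:L1}, $\chi_j\to\vp_\II$ on $\Div(\fm)$.
\end{proof}

We now show that no regularization is needed for this filtration.

\begin{proposition}\label{prop:exact}
The filtration of Proposition \ref{prop:exist} satisfies $d_\II(x)=\int v(x)\dd\mu$ for all $0\ne x\in R$.
\end{proposition}

\begin{proof}
If $\mu=0$, then $I_n=R$ for all $n$ by uniqueness. So we may assume that $\mu\ne0$ and $x\in\fm$. By Lemma \ref{lem:G}(4), $\vp:=\vp_\II$ is positive at some point of $\Div(\fm)$. By \eqref{eq:Izumi} there is then $c>0$ with $I_n\subset\fm^{\lceil cn\rceil}$ for all $n$. Thus $\vp\gs c$.

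Let $\fa=\sqrt{xR}$ and $D=\int v(\fa)\dd\mu$. By Lemma \ref{lem:degree}, $D$ is finite, and it is enough to prove that $d_\II(\fa)\ls D$.

Fix $0<\ep<1$ and a large integer $q>D/\delta(c\ep)$. Put $p=\lfloor(1-\ep)q\rfloor$ and $\JJ=\II(q\vp-\vp_\fa)$. For each $n\gs1$, the function $\psi=\vp_{J_n}/(qn)$ satisfies $(\vp-\psi)_+\ls\vp_\fa/q$. By \eqref{eq:stable}, $\psi\gs\vp-c\ep\gs(1-\ep)\vp$ on $\Div(\fm)$. Since $\II$ is saturated, this gives $J_n\subset I_{pn}$.

We now use, in order, Lemma \ref{lem:degree}(1), Proposition \ref{prop:key}(1), the inequality $\Delta(\vp_\JJ/q)\gs\Delta(\vp)$, and the inequality $\vp_\JJ\gs q\vp-\vp_\fa$:
$$p^{d-1}d_\II(\fa)\ls d_\JJ(\fa)\ls\frac{q^d}d\big(e(\vp)-e(\vp_\JJ/q)\big)\ls q^d\int(\vp-\vp_\JJ/q)\dd\mu\ls q^{d-1}D.$$
Let $q\to\infty$ and then $\ep\to0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The next corollary applies to every finite subset of $\Div(\fm)$. Together with Theorem \ref{thm:unique}, it gives Corollary \ref{D}.

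\begin{corollary}\label{cor:support}
Let $E\subset\cV$ be closed, with $\inf_{v\in E}\vol(v)>0$. Consider the filtrations $\II=\II(g)$, where $g\gs0$ is bounded and vanishes outside $E$. They are saturated, and satisfy $d_\II(x)=\int v(x)\dd\mu_\II$ for all $x\ne0$. The map $\II\mapsto\mu_\II$ is a bijection from the set of these filtrations onto the set of measures supported on $E$.
\end{corollary}

\begin{proof}
Let $c=\inf_{v\in E}\vol(v)$. A measure $\mu$ supported on $E$ satisfies $\mu(F)\ls\mu(\cV)(\vol(F)/c)^d$ for all closed $F$, so it is a Dini measure.

Let $\II=\II(g)$ and $\vp=Pg$. Since $\rho(\vp,\vp_{\widetilde\II})=0$, Lemma \ref{lem:L1} gives $\vp_{\widetilde\II}=\vp\gs g$ on $E$. Hence $\widetilde\II\subset\II$, and $\II$ is saturated.

Suppose that $f\in\cH-\cH$ is nonnegative on $E$. For $t>0$ we have $(\vp+tf)_+\gs g$, so $e(\vp+tf)\gs e(\vp)$. Proposition \ref{prop:diff} then gives $\int f\dd\mu_\II\gs0$. By density, this holds for every continuous $f$ that is nonnegative on $E$. So $\mu_\II$ is supported on $E$. Theorem \ref{thm:main}(2) now gives the formula for $d_\II$ and injectivity.

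Finally, let $\mu$ be supported on $E$. By Theorem \ref{thm:main}(2), $\mu=\mu_\vp$ for some $\vp\in\cG$. For $g=\vp\one_E$ we have $\Delta_\mu(Pg)\ls\Delta_\mu(g)\ls\Delta_\mu(\vp)=0$. So $\II(g)$ has Rees measure $\mu$.
\end{proof}

\begin{corollary}\label{cor:Lp}
Consider the condition
\begin{equation}\label{eq:Lp}
\int v(x)^p\dd\mu\ls C\ord(x)^p\quad\text{for some }C\text{ and all }0\ne x\in R.
\end{equation}
Every Rees measure satisfies it with $p=1$. If $\mu$ satisfies it with some $p>d-1$, then $\mu$ is a Dini measure, and $x\mapsto\int v(x)\dd\mu$ is the degree function of a unique saturated filtration.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:degree} and \eqref{eq:Izumi}, $\int v(x)\dd\mu_\II\ls d_{I_1}(x)\ls C\ord(x)$.

Now let $E$ be closed and $\eta=P\one_E$. For rational $0<t<1$ we have $P(\one_E-t)=(1-t)\eta$. Proposition \ref{prop:key}(2) with $\psi=t$ gives
$$t(1-t)^{d-1}\mu_\eta(\cV)\ls\frac{1-(1-t)^d}d\vol(E).$$
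Letting $t\to0$, we get $\mu_\eta(\cV)\ls\vol(E)$.

Let $a$ be the infimum of $\ord(x)/n$ over all $n\gs1$ and $0\ne x\in I(n\one_E)$. Then $\eta\gs a$, so
$$a^{d-1}\ls e(\eta^{[d-1]},1)=\mu_\eta(\cV)\ls\vol(E).$$
On the other hand, \eqref{eq:Lp} gives $n^p\mu(E)\ls C\ord(x)^p$ for each such $x$. Hence $\mu(E)\ls Ca^p\ls C\vol(E)^{p/(d-1)}$. If $p>d-1$, this is \eqref{eq:dom} with $\omega(t)$ a constant times a positive power of $t$. Apply Theorems \ref{thm:main} and \ref{thm:unique}.
\end{proof}

We finish with the two examples announced in the introduction. The first shows that the Dini condition cannot be weakened.

\begin{example}\label{ex:sharp}
Let $R=\CC[[x_1,\dots,x_d]]$, and let $\omega\gs0$ be nondecreasing with $\int_0^1\omega(t)\dd t/t=\infty$. There exists a measure that satisfies \eqref{eq:dom} and is not the Rees measure of any graded family. If $d\gs3$, there also exists a measure that satisfies \eqref{eq:Lp} with $p=d-1$ and is not a Rees measure.
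\end{example}

\begin{proof}
For $k\gs0$, let $Q_k=(x_1^{2^k},x_2,\dots,x_d)$, and let $v_k$ be the monomial valuation with weights $(1,2^k,\dots,2^k)$. Its volume is $c_k=2^{-k(d-1)}$.

We claim that $\mu_{Q_{k_1},\dots,Q_{k_{d-1}}}=\delta_{v_k}$, where $k=\min_ik_i$. By the theorem of Risler and Teissier (\cite{Te}, \cite[\S17.4]{HS}), $e(Q_{k_1},\dots,Q_{k_{d-1}},J)$ is the multiplicity of $J$ on the curve cut out by one general linear combination of the generators of each $Q_{k_i}$. This curve has equations $x_j=x_1^{2^k}(b_j+O(x_1))$ for $2\ls j\ls d$, with $(b_j)$ general. The order of $J$ on it is $v_k(J)$, which proves the claim.

Let $a_k=\frac12c_k\,\omega(c_k)^{d-1}$ and $\mu=\sum_ka_k\delta_{v_k}$. If $k$ is the least index with $v_k\in E$, then $\vol(E)\gs c_k$ and $\mu(E)\ls\sum_{l\gs k}a_l\ls c_k\,\omega(c_k)^{d-1}$. So \eqref{eq:dom} holds.

Fix $N$. Put $S_k=(a_k+\dots+a_N)^{1/(d-1)}$ and $S_{N+1}=0$, and let
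$$\psi=\sum_{k=0}^N(S_k-S_{k+1})\vp_{Q_k}\in\cG.$$
By the claim and multilinearity,
$$\mu_\psi=\sum_{k=0}^N(S_k^{d-1}-S_{k+1}^{d-1})\delta_{v_k}=\sum_{k=0}^Na_k\delta_{v_k}\ls\mu.$$
If $\mu=\mu_\II$, Theorem \ref{thm:unique} gives
$$\vp_\II(v_N)\gs\psi(v_N)=\sum_{k=0}^N2^k(S_k-S_{k+1})\gs\frac12\sum_{k=0}^N2^kS_k\gs\frac14\sum_{k=0}^N\omega(c_k).$$
The last sum tends to infinity with $N$, whereas $\vp_\II$ is bounded. This is a contradiction.

For the second assertion, choose $\omega$ with $\omega(c_k)=1/(k+1)$. Since $v_k\ls2^k\ord$, we have $\int v(x)^{d-1}\dd\mu\ls\ord(x)^{d-1}\sum_k(k+1)^{1-d}$. The series converges when $d\gs3$.
\end{proof}

The second example shows that integrals and semivaluations are both unavoidable in Theorem \ref{A}.

\begin{example}\label{ex:branch}
There exists a saturated filtration $\II$ of $R=\CC[[a,b]]$ whose Rees measure is a probability measure with no atoms, supported on semivaluations with nonzero kernel. All the limits in \cite[Question 1.3]{CM2} are zero, and $d_\II$ is not a finite or infinite positive combination of $\fm$-valuations.
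\end{example}

\begin{proof}
Let $\beta=\sum_{i\gs1}\ep_ia^i$, with the $\ep_i$ independent and uniform in $\{0,1\}$. Let $\mu$ be the law of the semivaluation $x\mapsto\ord_ax(a,\beta)$.

Factor $0\neq x\in R$ as $ua^s\prod_i(b-\gamma_i)$, where $u$ is a unit and the $\gamma_i$ are Puiseux series in $a$ of positive order. Then
$$\ord(x)=s+\sum_i\min\{1,\ord_a\gamma_i\},\qquad\ord_ax(a,\beta)=s+\sum_i\ord_a(\beta-\gamma_i).$$
If $\ord_a\gamma_i<1$, then $\ord_a(\beta-\gamma_i)=\ord_a\gamma_i$. In all cases, for each integer $k\gs0$, the probability that $\ord_a(\beta-\gamma_i)>k$ is at most $2^{-k}$. By the triangle inequality in $L^2$, condition \eqref{eq:Lp} holds with $p=2$.

Corollary \ref{cor:Lp} and Theorem \ref{thm:main} give a saturated filtration $\II$ with $\mu_\II=\mu$, for which $d_\II(x)$ is the expected value of $\ord_ax(a,\beta)$. The limits vanish by Corollary \ref{cor:question}. A positive combination of $\fm$-valuations equal to $d_\II$ would define a second measure satisfying \eqref{eq:integral}, contrary to Theorem \ref{thm:integral}.
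\end{proof}

\end{document}
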